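\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\bs{\alpha}}
\newcommand{\be}{\bs{\beta}}
\newcommand{\g}{\bs{\gamma}}
\newcommand{\de}{\bs{\delta}}
\newcommand{\te}{\bs{\theta}}
\newcommand{\om}{\bs{\omega}}
\newcommand{\ep}{\bs{\epsilon}}
\newcommand{\e}{\bs{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ap}{\mathbf{Ap}}

\title{Levels of Ap\'ery sets as colengths and a short proof of Ap\'ery's Theorem for plane curves}
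\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the level of an element in the Ap\'ery set of a value semigroup is given by the colength of an ideal. From this we deduce a short, self-contained proof of the formula $A_i=A_i'+(i-1)\e$, which relates the Ap\'ery sets of a plane curve and of its blowup. The proof works for any number of branches, whether or not the blowup is local.
\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 14H20, 13H15, 20M14.

\section{Introduction}

This article concerns the effect of a blowup on the value semigroup of a plane algebroid curve. Let $\OO$ be the ring of such a curve, with $d$ branches, and let $\OO'$ be its blowup. Their value semigroups $S,S'\subseteq\N^d$ are good semigroups in the sense of \cite{a-u}. If $\e=(e_1,\ldots,e_d)$ is the least nonzero element of $S$, they are determined by their Ap\'ery sets $A=S\setminus(\e+S)$ and $A'=S'\setminus(\e+S')$.

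For one branch these sets are finite, and Ap\'ery \cite{aperyold} found that the $i$-th element of $A$ exceeds the $i$-th element of $A'$ by $(i-1)\e$. For several branches they are infinite, and the role of the $i$-th element is taken by a subset, the $i$-th \emph{level}. Ap\'ery's Theorem then reads
$$A_i=A_i'+(i-1)\e\qquad\text{for } i=1,\ldots,e_1+\cdots+e_d.$$
Barucci, D'Anna and Fr\"oberg \cite[Theorem 4.1]{apery} proved it for two branches when $\OO'$ is local. Levels were later defined for all good semigroups, in \cite{DGM} for $d=2$ and in \cite{GMM} in general, so that the formula makes sense also when $\OO'$ is not local.

Guerrieri, Maugeri and Micale \cite[Theorem 6.1]{GMM2} settled the non-local case for two branches. Their proof locates the absolute elements of $S$ level by level. It draws on the duality of levels in a symmetric semigroup, the levels of a direct product, the theory of well-behaved sets, and Ap\'ery's Theorem for each branch. D'Anna, Delgado, Guerrieri, Maugeri and Micale \cite[Section 4]{DDGMM} then obtained the formula for every $d$. They describe the levels as value sets of suitable subsets of a semilocal ring, building on the local case and on an extension of the combinatorics of \cite{GMM} and \cite{GMM2}.

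Here we prove the formula for every $d$ without using any of these results. The tools are linear algebra and Nakayama's Lemma, and the local and non-local cases are never distinguished.

Section 2 contains the notation and the definition of the levels. In Section 3 we consider the ring $R$ of an arbitrary curve, not necessarily plane or local. We show that an element $\al$ of the Ap\'ery set with respect to $v(x)$ has level
$$1+\dim_\K R/(xR+R(\al)),\qquad\text{where } R(\al)=\{f\in R: v(f)\geq\al\}.$$
In Section 4 we take $R=\OO$ and $R=\OO'$. The quotient above is then generated by one element as a $\K$-algebra, so its dimension is the degree of a polynomial, and this degree is easy to follow through the blowup.

Several ingredients have earlier sources. The substitution $y=xz$ in monic polynomials over $\K[[x]]$ is Ap\'ery's method (see the exposition \cite{ploski}), and it is also the method of \cite{apery} and \cite{DDGMM}. The ideals $R(\al)$, the computation of colengths one coordinate at a time, and Lemma \ref{values} are classical; see \cite{felix}, \cite{CDK}, \cite{danna} and the recent account \cite{delgado26}. A level function defined outside the Ap\'ery set appears in \cite[Section 4]{GMM2} and \cite[Section 3]{DDGMM}, where it is constructed from the levels themselves. The colength formula, which is what shortens the proof, is to our knowledge new.

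\section{Preliminaries}

Set $I=\{1,\ldots,d\}$ and let $\ep_1,\ldots,\ep_d$ be the standard basis of $\Z^d$. We write $\al\leq\be$ if $\alpha_j\leq\beta_j$ for all $j\in I$. If all the inequalities are strict, we write $\al\ll\be$ and say that $\be$ \emph{dominates} $\al$.

Let $\K$ be a field of any characteristic with at least $d$ elements, which is no restriction when $d=2$. As usual for value semigroups, our curves have normalization
$$V=\K[[t_1]]\times\cdots\times\K[[t_d]];$$
this is automatic if $\K$ is algebraically closed. The value of $f\in V$ is the vector $v(f)=(v_1(f),\ldots,v_d(f))$ of the orders of its components, a zero component having order $\infty$. For a $\K$-subspace $M\subseteq V$ and $\g\in\N^d$, put
$$M(\g)=\{f\in M: v(f)\geq\g\},\qquad v(M)=\{v(f):f\in M\}\cap\N^d.$$

In this section and the next, $R$ is any $\K$-subalgebra of $V$ containing $V(\bs c)$ for some $\bs c\in\N^d$, and $S=v(R)$. The ring of an algebroid curve and its blowup are of this kind.

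\begin{lemma}\label{values}
Let $M\subseteq V$ be a $\K$-subspace and let $\g\in\N^d$.
\begin{enumerate}
\item For every $j\in I$, $\dim_\K M(\g)/M(\g+\ep_j)\leq 1$.
\item $\g\in v(M)$ if and only if $M(\g)\neq M(\g+\ep_j)$ for every $j\in I$.
\item Define $\g^*\geq\g$ by $\gamma_j^*=\min\{v_j(f):f\in R(\g)\}$. Then $R(\g^*)=R(\g)$ and $\g^*\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $t_j^{\gamma_j}$ in the $j$-th component is a linear form on $M(\g)$ with kernel $M(\g+\ep_j)$. This proves 1. The elements of value $\g$ are those of $M(\g)$ lying in none of these $d$ kernels. Since $|\K|\geq d$, a $\K$-vector space is not a union of $d$ proper subspaces, and 2 follows. In 3, the minima are finite because $R\supseteq V(\bs c)$. By construction $R(\g)=R(\g^*)\neq R(\g^*+\ep_j)$ for every $j$, so $\g^*\in S$ by 2.
\end{proof}

Fix $x\in R$ with $\om:=v(x)\in\N^d$ and $\om\gg\bs 0$. The \emph{Ap\'ery set} of $S$ with respect to $\om$ is
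$$A=\Ap(S,\om)=S\setminus(\om+S)=v(R)\setminus v(xR).$$
The spaces $V/R$ and $xV/xR$ have the same finite dimension, so
$$n:=\dim_\K R/xR=\dim_\K V/xV=\omega_1+\cdots+\omega_d.$$

We now recall the levels of $A$, as defined in \cite{GMM} and \cite[Section 2]{GMM2}. For $\al\leq\be$, put $J(\al,\be)=\{j\in I:\alpha_j<\beta_j\}$. We say that $\be^{(1)},\ldots,\be^{(r)}\geq\al$ \emph{cover} $\al$ if the sets $J(\al,\be^{(k)})$ are non-empty, pairwise disjoint, and have union $I$. For $r=1$ this means that $\be^{(1)}$ dominates $\al$. For $r\geq2$ it means that $\al$ is the \emph{complete infimum} of the $\be^{(k)}$; the cited papers state the same conditions for the complements of the sets $J(\al,\be^{(k)})$.

\begin{definition}\label{levels}
For $U\subseteq A$, let $B(U)$ consist of the elements of $U$ dominated by no element of $U$. Let $D(U)$ consist of the elements of $B(U)$ that are not a complete infimum of elements of $B(U)$. Put
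$$D^{(1)}=D(A),\qquad D^{(i)}=D\bigl(A\setminus(D^{(1)}\cup\cdots\cup D^{(i-1)})\bigr),$$
and let $N$ be the least integer such that $A=D^{(1)}\cup\cdots\cup D^{(N)}$. The \emph{levels} of $A$ are the sets $A_i=D^{(N+1-i)}$, for $i=1,\ldots,N$.
\end{definition}

The existence of $N$ will come out of the proof of Theorem \ref{colength}.

\begin{oss}\label{covered}
An element $\al\in U$ lies in $D(U)$ if and only if it is not covered by elements of $U$. This is clear if $\al\notin B(U)$. If $\al\in B(U)$, then every $\be\in U$ with $\be\geq\al$ lies in $B(U)$ too, since an element dominating $\be$ would dominate $\al$. Hence a cover of $\al$ in $U$ is the same as an expression of $\al$ as a complete infimum of elements of $B(U)$.
\end{oss}

\section{The levels of the Ap\'ery set of a value semigroup in $\N^d$}

For $\g\in\N^d$, define
$$\mu(\g)=\dim_\K R/(xR+R(\g)).$$
The goal of this section is to show that $\mu$ computes the levels.

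\begin{theorem}\label{colength}
The set $A$ has $n$ levels, and $A_{i+1}=\{\al\in A:\mu(\al)=i\}$ for $i=0,\ldots,n-1$.
\end{theorem}

The number of levels is known from \cite[Theorem 4.4]{GMM}, but we do not assume it.

The function $\mu$ is non-decreasing and $\mu(\bs0)=0$. It is at most $n$, and it equals $n$ for $\g\geq\bs c+\om$, because $V(\bs c+\om)\subseteq xR$. From $\mu(\g)=\dim_\K R/R(\g)-\dim_\K xR/(xR)(\g)$ we get
\begin{equation}\label{step}
\mu(\g+\ep_j)-\mu(\g)=\dim_\K\frac{R(\g)}{R(\g+\ep_j)}-\dim_\K\frac{(xR)(\g)}{(xR)(\g+\ep_j)}.
\end{equation}
By Lemma \ref{values}.1, this non-negative number is $0$ or $1$. When it is $1$, we call $j$ a \emph{jump} at $\g$.

\begin{lemma}\label{jumps}
Let $\g\in\N^d$ and $\al\in S$.
\begin{enumerate}
\item If $j$ is a jump at $\g$, then every $\be\in S$ with $\be\geq\g$ and $\beta_j=\gamma_j$ lies in $A$. In particular $\g^*\in A$.
\item $\al\in A$ if and only if there is a jump at $\al$.
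\item If $\mu(\g)\leq i<n$, then there is $\be\in A$ with $\be\geq\g$ and $\mu(\be)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{step}, the equality $v_j(f)=\gamma_j$ holds for some $f\in R(\g)$ and for no $f\in(xR)(\g)$. Hence $\gamma_j^*=\gamma_j$ and $\be\notin v(xR)$.

2. As $\al\in S$, the first term on the right of \eqref{step} at $\al$ equals $1$ for every $j$. So there is no jump at $\al$ exactly when the second term equals $1$ for every $j$. By Lemma \ref{values}.2, this means $\al\in v(xR)$.

3. Starting from $\g$, add one basis vector at a time until a vector $\geq\bs c+\om$ is reached. Along the way $\mu$ rises to $n$ by steps of at most $1$, so there is a jump at some $\de\geq\g$ with $\mu(\de)=i$. Take $\be=\de^*$. Then $\be\in A$ by 1, and $\mu(\be)=i$ because $R(\be)=R(\de)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colength}]
By Lemma \ref{jumps}.2 and \ref{jumps}.3, the values of $\mu$ on $A$ are exactly $0,\ldots,n-1$. Put $U_i=\{\al\in A:\mu(\al)\leq i\}$, so that $U_{n-1}=A$. It is enough to show that $D(U_i)=\{\al\in A:\mu(\al)=i\}$ for $0\leq i<n$, since Definition \ref{levels} then removes these sets from $A$ in decreasing order of $i$. By Remark \ref{covered}, we must show that $\al\in U_i$ is covered by elements of $U_i$ if and only if $\mu(\al)<i$. Fix a jump $j$ at $\al$.

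If $\al$ is covered by elements of $U_i$, one of them satisfies $\be\geq\al+\ep_j$. Therefore $\mu(\al)<\mu(\be)\leq i$.

Conversely, let $\mu(\al)<i$, so that $\mu(\al+\ep_k)\leq i$ for all $k\in I$. By Lemma \ref{jumps}.3 there is $\be\in U_i$ with $\be\geq\al+\ep_j$. We complete $\be$ to a cover of $\al$.

Since $\al\in S$, each $H_k=R(\al+\ep_k)$ is a hyperplane of $R(\al)$. Divide $I$ into classes, putting $k$ and $l$ in the same class when $H_k=H_l$. For any $\te\in S$ with $\te\geq\al$, the set
$$J(\al,\te)=\{l\in I: R(\te)\subseteq H_l\}$$
is a union of classes. In particular this holds for $J(\al,\be)$, which contains $j$.

Let $C$ be a class outside $J(\al,\be)$. Choose $k\in C$ and put $\te^C=(\al+\ep_k)^*\in S$. Then $R(\te^C)=H_k$, so $J(\al,\te^C)=C$ and $\mu(\te^C)=\mu(\al+\ep_k)\leq i$. As $j\notin C$, we have $\theta^C_j=\alpha_j$, and Lemma \ref{jumps}.1 gives $\te^C\in A$. Thus $\be$ and the elements $\te^C$, if there are any, lie in $U_i$ and cover $\al$.
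\end{proof}

\section{An application to the blowup of a plane curve}

Let $\OO=\K[[X,Y]]/(F_1\cdots F_d)\subseteq V$ be the ring of a reduced plane curve with $d$ branches, and let $S=v(\OO)$. The maximal ideal of $\OO$ is $\m=\OO(\bs1)$, where $\bs1=(1,\ldots,1)$. Hence $\e=\bs1^*$ is the least nonzero element of $S$. Put $e=e_1+\cdots+e_d$.

Choose $x\in\OO$ with $v(x)=\e$. Then $x\notin\m^2$, so $\m=(x,y)$ for some $y$, and $z:=y/x$ lies in $V$. By Weierstrass division, every element of $\OO$ is a polynomial in $y$ over $\K[[x]]$. Since $z$ is integral over $\OO$, the blowup is $\OO'=\OO[\m/x]=\OO[z]$. In summary,
$$\OO=\K[[x]][y],\qquad \OO'=\K[[x]][z],\qquad y=xz.$$

Let $S'=v(\OO')$, $A=\Ap(S,\e)$ and $A'=\Ap(S',\e)$. We apply Section 3 to $\OO$ and to $\OO'$, with the same element $x$, and call the two colength functions $\mu$ and $\mu'$. Both $A$ and $A'$ have $e$ levels.

\begin{theorem}\label{main}
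For a plane curve with any number of branches, $A_i=A_i'+(i-1)\e$ for $i=1,\ldots,e$.
\end{theorem}

When $d=2$ and $S'$ is not local, this is \cite[Theorem 6.1]{GMM2}. To prove it, we first read $\mu$ and $\mu'$ as degrees.

\begin{lemma}\label{degree}
Let $\g\in\N^d$ and $i\in\N$.
\begin{enumerate}
\item If $\mu(\g)\leq i$, then every element of $\OO$ is congruent modulo $\OO(\g)$ to some $\sum_{k<i}a_ky^k$ with $a_k\in\K[[x]]$.
\item If $\OO(\g)$ contains an element $\sum_{k\leq i}a_ky^k$, where the $a_k\in\K[[x]]$ are not all divisible by $x$, then $\mu(\g)\leq i$.
\end{enumerate}
The same statements hold with $\OO',z,\mu'$ in place of $\OO,y,\mu$.
\end{lemma}

\begin{proof}
The $\K$-algebra $\OO/(x\OO+\OO(\g))$ is generated by the class of $y$. Hence it is $\K[T]/(p)$, with $T$ corresponding to $y$ and $\deg p=\mu(\g)$. In 1 it is spanned by the $y^k$ with $k<i$. By Nakayama's Lemma, these powers generate the finite $\K[[x]]$-module $\OO/\OO(\g)$. In 2, $p$ divides the nonzero polynomial $\sum_{k\leq i}a_k(0)T^k$, so $\deg p\leq i$. Only the equality $\OO=\K[[x]][y]$ was used, so the argument applies to $\OO'=\K[[x]][z]$.
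\end{proof}

\begin{prop}\label{shift}
For $\g\in\N^d$ and $i\in\N$, we have $\mu'(\g)\leq i$ if and only if $\mu(\g+i\e)\leq i$.
\end{prop}

\begin{proof}
Let $\mu'(\g)\leq i$. Lemma \ref{degree}.1, applied to $z^i$, gives an element $f=z^i+\sum_{k<i}a_kz^k$ of $\OO'(\g)$. Then
$$x^if=y^i+\sum_{k<i}a_kx^{i-k}y^k\in\OO(\g+i\e),$$
and $\mu(\g+i\e)\leq i$ by Lemma \ref{degree}.2.

Let $\mu(\g+i\e)\leq i$. In the same way, $\OO(\g+i\e)$ contains an element
$$g=y^i+\sum_{k<i}b_ky^k=x^iz^i+\sum_{k<i}b_kx^kz^k.$$
Let $x^m$ be the highest power of $x$ dividing all coefficients of this polynomial in $z$. The leading coefficient shows that $m\leq i$, so $g/x^m\in\OO'(\g)$. Lemma \ref{degree}.2, applied to $g/x^m$, gives $\mu'(\g)\leq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{inclusion}
A'_{i+1}+i\e\subseteq A_{i+1}\qquad\text{for } i=0,\ldots,e-1.
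\end{equation}
Let $\al\in A'_{i+1}$ and choose $f\in\OO'$ with $v(f)=\al$. By Theorem \ref{colength}, $\mu'(\al)=i$.

For each $k\in I$ we have $\mu'(\al+\ep_k)\leq i+1$. By Lemma \ref{degree}.1, $f$ is congruent modulo $\OO'(\al+\ep_k)$ to a polynomial $f_k$ in $z$ over $\K[[x]]$ of degree at most $i$. Then $v(f_k)\geq\al$, $v_k(f_k)=\alpha_k$ and $x^if_k\in\OO$. So $x^if_k$ lies in $\OO(\al+i\e)$ but not in $\OO(\al+i\e+\ep_k)$. By Lemma \ref{values}.2, $\al+i\e\in S$.

By Lemma \ref{jumps}.2 there is $j$ with $\mu'(\al+\ep_j)>i$. Proposition \ref{shift}, applied to $\al$ and to $\al+\ep_j$, gives
$$\mu(\al+i\e)\leq i<\mu(\al+i\e+\ep_j).$$
The outer terms differ by at most $1$. Hence $\mu(\al+i\e)=i$, and $j$ is a jump of $\mu$ at $\al+i\e$. Lemma \ref{jumps}.2 and Theorem \ref{colength} now give $\al+i\e\in A_{i+1}$, which proves \eqref{inclusion}.

For the reverse inclusion, note that $A$ contains exactly one element of each coset of $\Z\e$ in $\Z^d$. Indeed, for $\g\in\Z^d$ the set $\{m\in\Z:\g+m\e\in S\}$ is non-empty, bounded below and closed under adding $1$. The same holds for $A'$. Given $\be\in A_{i+1}$, let $\al$ be the element of $A'$ in its coset, say $\al\in A'_{h+1}$. By \eqref{inclusion}, $\al+h\e\in A_{h+1}$. This element of $A$ lies in the coset of $\be$, so it equals $\be$. The levels are disjoint, so $h=i$ and $\be\in A'_{i+1}+i\e$.
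\end{proof}

In the situation of \cite[Section 6]{GMM2} the function $\mu'$ is explicit, so $S$ can be read off from the blowups of the two branches. Compare the description of the levels of a product in \cite[Section 4]{GMM2}.

\begin{cor}
Let $d=2$ and assume that $\OO'$ is not local, so that $S'=S_1'\times S_2'$. For $h=1,2$, let $\mu_h(a)$ be the number of elements of $\Ap(S_h',e_h)$ smaller than $a$. Then, for $i=0,\ldots,e-1$,
$$A_{i+1}=\{(a,b)+i\e:\ (a,b)\in A',\ \mu_1(a)+\mu_2(b)=i\}.$$
\end{cor}

\begin{proof}
The ring $\OO'$ is the product of the blowups of the two branches, so $\mu'(a,b)$ is the sum of their colength functions at $a$ and at $b$. For one branch, \eqref{step} shows that jumps occur exactly at the elements of the Ap\'ery set. Hence these functions are $\mu_1$ and $\mu_2$, and Theorems \ref{colength} and \ref{main} apply.
\end{proof}

\begin{ex}
The curve $(Y^2-X^3)(X^2-Y^3)=0$ consists of two cusps with distinct tangents. Here $\e=(2,2)$, $S'=\N^2$ and $\mu'(a,b)=\min(a,2)+\min(b,2)$. The set $A'$ consists of the pairs with $\min(a,b)\leq1$. We obtain
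\begin{align*}
A_1&=\{(0,0)\}, & A_3&=\{(5,5)\}\cup\{(a,4),(4,a):a\geq6\},\\
A_2&=\{(3,2),(2,3)\}, & A_4&=\{(a,7),(7,a):a\geq8\}.
\end{align*}
\end{ex}

\end{document}
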